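\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the hexagon criterion \\ for matching fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohammadi and Shaw showed that a coherent $3\times n$ matching field with a
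quadratically generated ideal gives a toric degeneration of $\Gr(3,n)$ exactly
when it is non-hexagonal. We give a short and elementary proof. The case-by-case
verification in their argument is replaced by one list of five tableaux, which
are told apart using a single failed triangle inequality. We also give short
proofs of their obstruction for $\Gr(k,n)$ and of their results on $2$-block
diagonal matching fields.
\end{abstract}

\section{Introduction}

This note gives a new proof of the criterion of Mohammadi and Shaw \cite{MS} for
a matching field to produce a toric degeneration of $\Gr(3,n)$. A matching field,
as introduced by Sturmfels and Zelevinsky \cite{SZ}, selects one term from each
maximal minor of a generic matrix. It is coherent if these are the initial terms
for some weight matrix. The weights then determine an initial ideal of the
Pl\"ucker ideal, and the question is whether this ideal is prime and binomial.

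For three rows, the weight matrix can be drawn as an arrangement of tropical
lines. Any six of the lines have a distinguished central cell, and the matching
field is called non-hexagonal if no such cell is a hexagon, see
Definition~\ref{def:hex}. All five statements below are due to Mohammadi and Shaw,
and are numbered as in the arXiv version of \cite{MS}. We prove them over any
field and for every weight matrix inducing the matching field. The first says that
a hexagon is an obstruction.

\begin{Theorem}\label{thm:necess}
Every coherent $3\times n$ matching field that produces a toric degeneration of
$\Gr(3,n)$ is non-hexagonal.
\end{Theorem}

The obstruction persists when there are more rows, see Definition~\ref{def:sub}.

\begin{Theorem}\label{thm:sub}
No coherent $k\times n$ matching field with a hexagonal submatching field produces
a toric degeneration of $\Gr(k,n)$.
\end{Theorem}

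The main theorem says that, for three rows and a quadratically generated ideal,
there is no other obstruction.

\begin{Theorem}\label{thm:iff}
Let $\Lambda$ be a coherent $3\times n$ matching field whose ideal is generated by
quadrics. Then $\Lambda$ produces a toric degeneration of $\Gr(3,n)$ if and only
if $\Lambda$ is non-hexagonal.
\end{Theorem}

It applies to the $2$-block diagonal matching fields of Definition~\ref{def:block}.

\begin{Theorem}\label{thm:block}
Quadrics generate the ideal of every $2$-block diagonal $3\times n$ matching field.
\end{Theorem}

\begin{Corollary}\label{cor:block}
Every $2$-block diagonal $3\times n$ matching field produces a toric degeneration
of $\Gr(3,n)$, and the Pl\"ucker forms are a Khovanskii basis for each weight
matrix inducing it.
\end{Corollary}

As in \cite{MS}, Theorem~\ref{thm:iff} is reduced to a dimension count in degree
two. The difficulty is to show that six lines whose central cell is not a hexagon
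give five tableaux with different row contents. In \cite[Proposition~3.7]{MS} this
is referred to a case-by-case inspection of dual subdivisions, which is not
written out, and products with a repeated index are handled by the results of
Speyer and Sturmfels on $\Gr(2,n)$ \cite{SS}. Here we name five tableaux that work
for every shape of the cell other than the hexagon, and we treat repeated indices
by the pigeonhole principle. For a hexagon we show directly that the initial ideal
is not prime. We need no subdivisions, classification, computation or subduction.
The only outside input is the classical standard monomial basis, together with
\cite[Theorem~11.4]{Stu} to restate the conclusion in terms of Khovanskii bases.

Let us comment on other related work. The first $3\times 6$ weight matrix for which
the minors are not a Khovanskii basis appears in \cite{SS}, and Bruns and Conca
have explored such failures by computer \cite{BC}. The link between matching fields
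and tropical arrangements is due to Fink and Rinc\'on \cite{FR}. Our description of
the central cell by inequalities is standard in tropical convexity \cite{DS,JK}.
Theorem~\ref{thm:block} and Corollary~\ref{cor:block} have been extended to
$\Gr(k,n)$ by Clarke and Mohammadi \cite{CM}, who sort tableaux by column type, and
by Higashitani and Ohsugi \cite{HO}, who find a Gr\"obner basis made of seven
families of quadrics. Block diagonal matching fields are studied through mutations
of polytopes in \cite{CHM,HK}. We do not reprove these extensions. They concern
particular families, and we know of no earlier proof of Theorem~\ref{thm:iff}
besides the original one.

The note is organised as follows. Section~\ref{sec:prelim} sets up notation and
reduces the problem to six indices. Section~\ref{sec:arr} describes the central
cell and proves Theorems~\ref{thm:necess}, \ref{thm:sub} and~\ref{thm:iff}.
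Section~\ref{sec:block} proves Theorem~\ref{thm:block} and
Corollary~\ref{cor:block}.

\section{Preliminaries}\label{sec:prelim}

Fix a field $\K$ and a $k\times n$ matrix $X=(x_{is})$ of indeterminates. The ring
$\K[P_I]$ has one variable for each $k$-subset $I$ of $[n]=\{1,\dots,n\}$. It is
graded by $\deg P_I=e_I=\sum_{s\in I}e_s\in\mathbb{Z}^n$. The \emph{Pl\"ucker
ideal} $\I_{k,n}$ is the kernel of the map $\psi\colon P_I\mapsto\det(X_I)$.
Subscripts of $P$ are always read as unordered sets.

\begin{Definition}
A $k\times n$ \emph{matching field} $\Lambda$ chooses an ordering $(s_1,\dots,s_k)$
of each $k$-subset $I\subset[n]$. We call this ordering the \emph{column} of $I$,
and say that $s_i$ lies in \emph{row} $i$. The \emph{matching field ideal}
$\I_\Lambda$ is the kernel of the map $\phi_\Lambda$ sending $P_I$ to the term
$\pm x_{1s_1}\cdots x_{ks_k}$ of $\det(X_I)$.
\end{Definition}

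A \emph{tableau} $T$ is a collection of columns of $\Lambda$ written side by side.
Let $P_T$ be the product of the corresponding variables, signed so that
$\phi_\Lambda(P_T)$ has coefficient $1$. The degree of $T$ is that of $P_T$. We have
$\phi_\Lambda(P_T)=\phi_\Lambda(P_{T'})$ exactly when $T$ and $T'$ are
\emph{row-wise equal}, that is, have the same multiset of entries in each row.
Otherwise they are \emph{row-wise distinct}. The ideal $\I_\Lambda$ is prime,
contains no variable, and is spanned by the binomials $P_T-P_{T'}$ of row-wise equal
tableaux.

\begin{Definition}
Given $M\in\R^{k\times n}$, the \emph{weight} of an ordering $(s_1,\dots,s_k)$ is
$M_{1s_1}+\dots+M_{ks_k}$. The matrix $M$ \emph{induces} $\Lambda$, and $\Lambda$ is
\emph{coherent}, if each column of $\Lambda$ is strictly lighter than all other
orderings of its entries. In this case let $w_M$ assign to $P_I$ the weight of its
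column, and put
\[
\J=\ini_{w_M}(\I_{k,n}),
\]
where initial forms consist of the terms of lowest weight. We say that $\Lambda$
\emph{produces a toric degeneration} if $\J$ is prime and binomial.
\end{Definition}

The Pl\"ucker forms $\det(X_I)$ are a \emph{Khovanskii basis} if their initial terms
generate the initial algebra of the image of $\psi$. By \cite[Theorem~11.4]{Stu},
this is equivalent to $\J=\I_\Lambda$.

Write $h(\mu)=\dim(\K[P_I]/\I_{k,n})_\mu$. The space $\J_\mu$ is the associated
graded space of $(\I_{k,n})_\mu$ for the filtration by weight, so we also have
$h(\mu)=\dim(\K[P_I]/\J)_\mu$. This gives the usual counting test.

\begin{Lemma}\label{lem:count}
We have $\J\subseteq\I_\Lambda$. Equality holds in degree $\mu$ if and only if there
are $h(\mu)$ row-wise distinct tableaux of degree $\mu$.
\end{Lemma}

\begin{proof}
If $f\in\I_{k,n}$ has lowest weight $\omega$, then $\phi_\Lambda(\ini_{w_M}f)$ is the
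part of weight $\omega$ of $\psi(f)=0$. This proves the inclusion. The second claim
follows because $\dim(\K[P_I]/\I_\Lambda)_\mu$ counts the tableaux of degree $\mu$ up
to row-wise equality.
\end{proof}

By the standard monomial theorem \cite[Chapter~14]{CCA}, $h(\mu)$ is the number of
rectangular semi-standard Young tableaux with $k$ rows and content $\mu$. By its
definition, $h$ is invariant under permutations of $[n]$. For $k=3$ we obtain
\begin{equation}\label{eq:h}
h(e_I+e_{I'})=
\begin{cases}
1 & \text{if } |I\cap I'|\geq 2,\\
2 & \text{if } |I\cap I'|=1,\\
5 & \text{if } I\cap I'=\emptyset.
\end{cases}
\end{equation}
In the first two cases we say that the degree $e_I+e_{I'}$ is \emph{overlapping}.

\begin{Lemma}\label{lem:overlap}
Let $k=3$ and let $\mu$ be an overlapping degree. Then there are $h(\mu)$ row-wise
distinct tableaux of degree $\mu$, and hence $\J_\mu=(\I_\Lambda)_\mu$.
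\end{Lemma}

\begin{proof}
Only the case $h(\mu)=2$ needs an argument. Take any tableau of degree $\mu$. One
index $u$ occurs twice, and four indices $p,q,r,s$ occur once. As there are three
rows, two of the four, say $p$ and $q$, share a row. They do not share a row in the
tableau of $P_{upq}P_{urs}$.
\end{proof}

\section{Matching fields and tropical line arrangements}\label{sec:arr}

Let $M\in\R^{3\times n}$ induce $\Lambda$. Throughout this section $i,j,l$ denote the
three rows in some order. For $s\in[n]$, the \emph{tropical line} $H_s$ consists of
the points $y\in\R^3/\R(1,1,1)$ at which $\min_i(M_{is}-y_i)$ is attained at least
twice. When $M_{1s}=y_1=0$, it has vertex $(M_{2s},M_{3s})$ and rays in the directions
$(1,1)$, $(-1,0)$ and $(0,-1)$, as in the figures of \cite{MS}.

A point on none of the lines has a \emph{covector} $(S_1,S_2,S_3)$, where $S_i$ is
the set of indices $s$ whose minimum is attained at $i$. The points with a given
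covector form a \emph{cell}. For $n=6$ we call a cell \emph{central} if
$|S_1|=|S_2|=|S_3|=2$.

\begin{Lemma}\label{lem:cell}
For $n=6$ there is a unique central cell. Let $(S_1,S_2,S_3)$ be its covector and put
$d_{ij}=\min_{s\in S_i}(M_{js}-M_{is})$. The cell is a hexagon if and only if
\begin{equation}\label{eq:triangle}
d_{ij}<d_{il}+d_{lj}\qquad\text{whenever } \{i,j,l\}=\{1,2,3\}.
\end{equation}
\end{Lemma}

\begin{proof}
Choose an ordered partition $(S_1,S_2,S_3)$ of $[6]$ into pairs which minimises
$\sum_i\sum_{s\in S_i}M_{is}$, and define $d_{ij}$ as above. No triple in
$S_1\times S_2\times S_3$ can be made lighter by reordering. Each is therefore a
column of $\Lambda$, and its other orderings are strictly heavier. Applying this to
transpositions and $3$-cycles gives
\[
d_{ij}+d_{ji}>0\qquad\text{and}\qquad d_{ij}+d_{jl}+d_{li}>0.
\]
A point $y$ has covector $(S_1,S_2,S_3)$ exactly when
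\[
y_j-y_i\in(-d_{ji},d_{ij}),\qquad y_l-y_j\in(-d_{lj},d_{jl}),\qquad
y_i-y_l\in(-d_{il},d_{li}).
\]
These intervals are non-empty and their sum contains $0$, so such points exist. The
line $y_j-y_i=d_{ij}$ contains a side of the cell exactly when $-d_{ij}$ lies in the
sum of the last two intervals, that is, when $d_{ij}<d_{il}+d_{lj}$.

Finally, the covector of a point $y$ in any central cell is the unique partition into
pairs minimising $\sum_i\sum_{s\in S_i}(M_{is}-y_i)$. This sum differs from the one
above by a constant, so the central cell is unique.
\end{proof}

\begin{Definition}[{\cite[Definition~3.6]{MS}}]\label{def:hex}
A $3\times6$ matching field is \emph{hexagonal} if it is induced by a matrix whose
central cell is a hexagon. A $3\times n$ matching field is \emph{non-hexagonal} if
none of its restrictions to six indices is hexagonal.
\end{Definition}

The main theorem will follow from the next statement, which is
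\cite[Proposition~3.7]{MS}.

\begin{Proposition}\label{prop:deg2}
The ideals $\J$ and $\I_\Lambda$ contain the same quadrics if and only if $\Lambda$
is non-hexagonal.
\end{Proposition}

Two examples from \cite{MS} show what the two halves of the proof will do.

\begin{Example}[Diagonal matching field]
The matrix
\[
\begin{bmatrix}0&0&0&0&0&0\\6&5&4&3&2&1\\11&9&7&5&3&1\end{bmatrix}
\]
makes every column increasing. Its central cell has covector
$(\{1,2\},\{3,4\},\{5,6\})$, and \eqref{eq:triangle} fails because $d_{12}+d_{23}=7$
and $d_{13}=9$. The proof below produces the five row-wise distinct tableaux
\[
\begin{matrix}1&3\\2&5\\4&6\end{matrix}\ ,\qquad
\begin{matrix}2&1\\3&5\\4&6\end{matrix}\ ,\qquad
\begin{matrix}1&4\\2&5\\3&6\end{matrix}\ ,\qquad
\begin{matrix}2&1\\4&3\\5&6\end{matrix}\ ,\qquad
\begin{matrix}1&3\\2&4\\5&6\end{matrix}\ .
\]
\end{Example}

\begin{Example}[Hexagonal matching field]
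The central cell of
\[
\begin{bmatrix}0&0&0&0&0&0\\6&1&5&9&2&7\\5&8&2&7&3&1\end{bmatrix}
\]
has covector $(\{1,4\},\{2,5\},\{3,6\})$ and satisfies \eqref{eq:triangle}. The ten
splittings of $[6]$ into two triples give only four row-wise distinct tableaux, one
for each orbit of the group generated by $(14)$, $(25)$ and $(36)$.
\end{Example}

When studying the columns of a $3\times 6$ matching field we normalise $M$ as follows.
Pick $y$ in the central cell, subtract $y_i$ from row $i$ of $M$, and then subtract
from each column of $M$ its smallest entry. This translates the arrangement and does
not change $\Lambda$. Afterwards
\[
M_{is}=0 \text{ for } s\in S_i,\qquad M_{is}>0\text{ for } s\notin S_i,\qquad
d_{ij}=\min_{s\in S_i}M_{js}>0.
\]
We call $i$ the \emph{home row} of the elements of $S_i$. A triple meeting all three
pairs has each of its entries in its home row. Moreover, for $s\notin S_i$,
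\begin{equation}\label{eq:home}
s \text{ does not lie in row } i \text{ of the column of } S_i\cup\{s\}.
\end{equation}
Otherwise the home row of $s$ would hold an element of $S_i$, and exchanging the two
would send both home and lower the weight.

\begin{Lemma}\label{lem:hex}
Let $\Lambda$ be a hexagonal $3\times6$ matching field, and let $(S_1,S_2,S_3)$ be the
covector of the hexagon.
\begin{enumerate}
\item[(a)] If a triple contains exactly one element of $S_l$, then that element lies
in row $l$.
\item[(b)] Let $\p\subseteq\I_\Lambda$ be a prime ideal containing $(\I_\Lambda)_\mu$
for every overlapping degree $\mu$. Modulo $\p$, the ten products
$P_IP_{[6]\setminus I}$ span a space of dimension at most $4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $S_l=\{s,s'\}$, and let $U$ be a $2$-subset of $[6]\setminus S_l$. Part (a) is
clear for $U\cup\{s\}$ if $U$ meets both $S_i$ and $S_j$, so let $U=S_i$. By
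\eqref{eq:home}, $s$ is not in row $i$. An ordering with $s$ in row $j$ weighs at
least $d_{il}+d_{lj}$, whereas some ordering with $s$ in row $l$ weighs $d_{ij}$. Thus
(a) follows from \eqref{eq:triangle}.

By (a), in the columns of both $U\cup\{s\}$ and $U\cup\{s'\}$ the elements of $U$ fill
rows $i$ and $j$ in the lighter of the two ways. Hence for any $2$-subsets $U,V$ of
$[6]\setminus S_l$ we have
\begin{equation}\label{eq:exchange}
P_{Us}P_{Vs'}\equiv\pm P_{Us'}P_{Vs}
\end{equation}
modulo $\I_\Lambda$. If $U$ meets $V$, the degree is overlapping, so
\eqref{eq:exchange} holds modulo $\p$. As $\p$ contains no variable, this says that
$P_{Us}/P_{Us'}=\pm P_{Vs}/P_{Vs'}$ in the fraction field of $\K[P_I]/\p$. Two disjoint
$2$-subsets both meet a third, so \eqref{eq:exchange} holds modulo $\p$ for all $U$
and $V$.

Consequently, modulo $\p$, exchanging the two elements of any $S_l$ changes each
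product $P_IP_{[6]\setminus I}$ at most by a sign. These exchanges have four orbits on
the splittings of $[6]$ into two triples. One consists of the four splittings that
separate all three pairs, and for each $l$ one consists of the two splittings that
separate only $S_l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deg2}]
If the restriction of $\Lambda$ to a $6$-subset $J$ is hexagonal, apply
Lemma~\ref{lem:hex}(b) with $\p$ the ideal of this restriction. It gives
$\dim(\K[P_I]/\I_\Lambda)_{e_J}\leq4<h(e_J)$, so the two ideals differ in degree $e_J$.

Now let $\Lambda$ be non-hexagonal. By Lemmas~\ref{lem:count} and~\ref{lem:overlap}
and by \eqref{eq:h}, it suffices to find five row-wise distinct tableaux of degree
$e_J$ for each $6$-subset $J$. Restrict $M$ to $J$ and normalise it. One of the
inequalities \eqref{eq:triangle} fails, so after renumbering the rows we have
\[
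d_{12}+d_{23}\leq d_{13}.
\]
Write $S_1=\{a,a'\}$, $S_2=\{b,b'\}$ and $S_3=\{c,c'\}$, where
\[
M_{2a}=d_{12},\qquad M_{3b}=d_{23},\qquad M_{1c}=d_{31}.
\]
We claim that
\begin{equation}\label{eq:columns}
(a',a,b),\qquad (a',a,c),\qquad (a,b',b)
\end{equation}
are columns of $\Lambda$. Their weights are $d_{12}+d_{23}$, $d_{12}$ and $d_{23}$,
each at most $d_{13}$. So no ordering with an element of $S_1$ in row $3$ is lighter.
Each remaining ordering of the first two triples keeps the entry of row $3$ and has an
element of $S_1$ in row $2$. Each remaining ordering of the third has an element of
$S_2$ in row $3$. None of these is lighter either, which proves the claim.

From \eqref{eq:home} and \eqref{eq:columns} we read off the following positions in five
tableaux. In the fourth, every entry is in its home row.
\[
\begin{array}{c|cccc}
 & \text{row of } a & \text{row of } b & \text{row of } c & \text{row of } c'\\ \hline
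P_{aa'b}\,P_{b'cc'} & 2 & 3 & & \\
P_{abb'}\,P_{a'cc'} & 1 & 3 & & \\
P_{aa'b'}\,P_{bcc'} & & \text{not } 3 & & \\ \hline
P_{abc}\,P_{a'b'c'} & 1 & & 3 & 3\\
P_{aa'c}\,P_{bb'c'} & 2 & & 3 & 1\text{ or }3
\end{array}
\]
The rows of $a$ and $b$ distinguish the first three tableaux from one another, and the
row of $a$ distinguishes the last two. In the last two, $c$ lies in row $3$ and $c'$
lies in row $1$ or $3$. This cannot happen in the first three, where $c$ and $c'$
belong to one column. Indeed, they cannot then share row $3$, and if $c$ were in row
$3$ and $c'$ in row $1$, exchanging them would not increase the weight, since
$M_{1c}\leq M_{1c'}$. So the five tableaux are row-wise distinct.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:necess} and~\ref{thm:iff}]
Suppose that $\J$ is prime and that the restriction of $\Lambda$ to a $6$-subset $J$ is
hexagonal. By Lemmas~\ref{lem:count} and~\ref{lem:overlap}, we may apply
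Lemma~\ref{lem:hex}(b) to $\p=\J\cap\K[P_I: I\subset J]$. This gives $h(e_J)\leq4$,
contradicting \eqref{eq:h}. So if $\J$ is prime, then $\Lambda$ is non-hexagonal.

Conversely, let $\Lambda$ be non-hexagonal and let $\I_\Lambda$ be generated by
quadrics. These quadrics lie in $\J$ by Proposition~\ref{prop:deg2}, and
$\J\subseteq\I_\Lambda$. Hence $\J=\I_\Lambda$, which is prime and binomial.
\end{proof}

We now turn to matching fields with more rows.

\begin{Definition}[{\cite[Definition~3.15]{MS}}]\label{def:sub}
Let $\Lambda$ be a $k\times n$ matching field, and let $A,J\subset[n]$ be disjoint sets
of sizes $k-3$ and $6$. Suppose that each element of $A$ lies in the same row of all
columns containing it. Deleting $A$ from the columns of the sets $A\cup I$ with
$I\subset J$ leaves a $3\times6$ matching field $\Lambda'$ on $J$. If $\Lambda'$ is
hexagonal, it is called a \emph{hexagonal submatching field} of $\Lambda$.
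\end{Definition}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Identify the variable $P_I$ of $\Lambda'$ with $\pm P_{A\cup I}$, choosing the sign so
that its image under $\phi_\Lambda$ is a fixed monomial times $\phi_{\Lambda'}(P_I)$.
These variables generate a subring $R$ with $\I_\Lambda\cap R=\I_{\Lambda'}$. For a
quadratic degree $\mu$ of $\Lambda'$, the space $R_\mu$ is the whole piece of $\K[P_I]$
of degree $\mu+2e_A$. Moreover, $h(\mu+2e_A)$ is again given by \eqref{eq:h}. To see
this, take $A=[k-3]$, so that the first $k-3$ rows of a semi-standard tableau are
forced.

For overlapping $\mu$, the tableaux that Lemma~\ref{lem:overlap} provides for $\Lambda'$
remain row-wise distinct when $A$ is inserted. By Lemma~\ref{lem:count}, $\J$ therefore
contains $(\I_{\Lambda'})_\mu$. If $\J$ were prime, Lemma~\ref{lem:hex}(b) for
$\p=\J\cap R$ would give $5=h(e_J+2e_A)\leq4$.
\end{proof}

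\section{Block diagonal matching fields}\label{sec:block}

In this section we divide $[n]$ into the blocks $\{1,\dots,m\}$ and $\{m+1,\dots,n\}$.

\begin{Definition}[{\cite[Definition~4.1]{MS}}]\label{def:block}
The \emph{$2$-block diagonal matching field} gives the triple $p<q<r$ the column
$(p,q,r)$ if $p$ and $q$ are in the same block, and the column $(q,p,r)$ otherwise.
\end{Definition}

Thus $(x,y,z)$ is a column exactly when $z>\max(x,y)$ and
\[
x<y\leq m,\qquad\text{or}\qquad m<x<y,\qquad\text{or}\qquad y\leq m<x.
\]
A \emph{swap} exchanges two entries in one row of a tableau in such a way that the
result is again a tableau. It changes $P_T$ by a multiple of a quadric in $\I_\Lambda$.
Like \cite{MS,CM}, we use swaps to create a common column, and our treatment of the
third row is theirs. A suitable choice of starting entry makes it unnecessary to sort
or subdivide the tableaux.

\begin{proof}[Proof of Theorem~\ref{thm:block}]
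Let $T$ and $T'$ be row-wise equal. It suffices to make them share a column by swaps,
since we can then cancel it and use induction on the number of columns. We first
arrange that a column of $T$ and a column of $T'$ agree in their first two entries.

Case 1: The second row contains some $y>m$. Take columns $(x,y,z)$ of $T$ and
$(x',y,z')$ of $T'$. If $x\neq x'$, then by symmetry we may assume $m<x<x'<y$. The
tableau $T$ has a column $(x',u,v)$, and swapping $x$ with $x'$ in $T$ gives the columns
$(x',y,z)$ and $(x,u,v)$.

Case 2: All entries of the second row are at most $m$. Let $x$ be the smallest entry of
the first row, and take columns $(x,y,z)$ of $T$ and $(x,y',z')$ of $T'$. If $y\neq y'$,
we may assume $y'<y$. The tableau $T$ has a column $(u,y',v)$. If $u>m$, swap $y$ with
$y'$. If $u\leq m$, then $x\leq u<y'<y\leq m$, and we swap $x$ with $u$. The new columns
are $(x,y',z),(u,y,v)$ in the first situation and $(x,y',v),(u,y,z)$ in the second.

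In both cases we arrive, after renaming, at columns $(x,y,z)$ of $T$ and $(x,y,z')$ of
$T'$. If $z\neq z'$, we may assume $z'<z$. Swap this $z$ with an entry $z'$ in the third
row of $T$. One column becomes $(x,y,z')$, and the other remains a column because its
last entry increases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:block}]
Let $\rho(s)$ be the position of $s$ in the list $m+1,\dots,n,1,\dots,m$, and put
$M_{1s}=0$, $M_{2s}=-\rho(s)$ and $M_{3s}=-ns$. Exchanging the largest entry of an
ordering into row $3$ saves at least $n$ in that row and costs at most $n-1$ elsewhere.
Of the other two entries, the one with larger $\rho$ goes in row $2$. So $M$ induces the
$2$-block diagonal matching field, which is therefore coherent.

Suppose that some restriction is hexagonal, with covector $(S_1,S_2,S_3)$. Let $s$ be
the largest element of $S_1\cup S_2$, and let $U$ be the one of $S_1,S_2$ not containing
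$s$. Then $s$ lies in row $3$ of the column of $U\cup\{s\}$, contradicting
Lemma~\ref{lem:hex}(a). Hence the matching field is non-hexagonal. By
Theorem~\ref{thm:block} and Proposition~\ref{prop:deg2}, we have $\J=\I_\Lambda$ for
every matrix inducing it.
\end{proof}

\end{document}
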